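\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\innerp}[1]{\langle #1\rangle}


\begin{document}

\title{Phase Retrieval From Quantum Marginals at the Parameter Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a pure state of $n$ parties, each of dimension $q$, from its marginals on $k$ parties. Let $\alpha_q\in(0,1/2)$ solve $-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)+\alpha\ln(q^2-1)=\ln q$, so that $\alpha_2\approx0.189$. A parameter count of Linden and Wootters shows that $k>\alpha_qn$ is necessary, while the known sufficient conditions require $k\ge n/2$. We prove that the count gives the true threshold. If $q$ is fixed, $n$ is large and $k\ge\alpha_qn+6\log_qn$, then almost every pure state is determined among pure states by its $k$-party marginals. Moreover, with probability tending to one, a uniformly random pure state is determined among all states, pure or mixed, and is the unique ground state of a $k$-local Hamiltonian of bounded norm and constant spectral gap. We also establish a stability estimate, and we show that ``probability tending to one'' cannot in general be replaced by ``probability one''.
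\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}

In phase retrieval a vector $\psi\in\C^D$ has to be found, up to a unimodular factor, from quadratic measurements $\psi^*A_j\psi$ with Hermitian $A_j$. In quantum tomography, $\psi$ is a pure state and the $A_j$ are observables. Much is known when the $A_j$ are generic or random. For instance, $4D-4$ generic rank-one measurements separate all signals \cite{CEHV}. A number of random rank-one or Pauli measurements that is linear in $D$, up to logarithmic factors, allows recovery by semidefinite programming \cite{CSV,Gross}. Less is known when the measurements are prescribed.

Gao, Sun, Wang and Xu \cite{GSWX} studied measurements that contain a known affine shift. Their analysis rests on the fact that a quadratic map $\MM$ with Jacobian $J$ satisfies
\begin{equation}\label{eq:polar}
\MM(\psi)-\MM(\phi)=J\Bigl(\frac{\psi+\phi}{2}\Bigr)(\psi-\phi)
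\end{equation}
with no remainder. Uniqueness is therefore governed by a single bilinear map. The shift serves as a reference that fixes the phase, and $\MM$ is injective exactly when $J$ is injective at every point. We study a prescribed family of measurements from quantum information theory, whose measurement map is also quadratic.

\subsection{Phase retrieval from marginals}

Fix $q\ge2$, put $D=q^n$ and identify $\C^D$ with $(\C^q)^{\otimes n}$. The tensor factors are called {\em parties}. A {\em state} is a positive semidefinite matrix of trace one, and a unit vector $\psi$ is identified with the {\em pure} state $\psi\psi^*$. The {\em $k$-party marginals} of a state are its partial traces onto all sets of $k$ parties. We say that $\psi$ is {\em $k$-UDP} (uniquely determined among pure states) if no other pure state has the same $k$-party marginals. We say that it is {\em $k$-UDA} if no other state at all has them. The basic question is: {\em how large must $k$ be for a typical pure state to be determined?}

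Linden, Popescu and Wootters \cite{LPW} proved that almost every pure state of three qubits is $2$-UDA. For large $n$, Linden and Wootters \cite{LW} showed that about $2n/3$ parties suffice. By counting parameters they also showed that at least about $\alpha_qn$ parties are needed. Here $\alpha=\alpha_q\in(0,1/2)$ is defined by
\begin{equation}\label{eq:alpha}
h_q(\alpha)=\ln q,\qquad h_q(x):=-x\ln x-(1-x)\ln(1-x)+x\ln(q^2-1).
\end{equation}
Thus $\alpha_2\approx0.189$ and $\alpha_3\approx0.255$. Jones and Linden \cite{JL} lowered the sufficient size to $\lceil n/2\rceil+1$. They also state that marginals on fewer than $n/2$ parties ($n$ even) are an insufficient description of almost all states, and one half is often quoted as the critical fraction. For determination among pure states, $k=n/2$ was reached by Wyderka, Huber and G\"uhne \cite{WHG} for $n=4$, and by Zhang, Shi and Zhang \cite{ZSZ} for even $n$. Related results on three parties and on mixed states can be found in \cite{Diosi,Chen,Qiu}.

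As far as we know, no fraction smaller than $1/2$ has been shown to suffice, in either sense and for any $q$. There is a natural obstacle at $n/2$. Below it the marginals of a generic pure state have full rank, so arguments based on their supports are not available.

\subsection{Our contribution}

We show that the critical fraction is $\alpha_q$, and we locate the threshold within $O(\log n)$ parties. For $k\le\alpha_qn$, almost no pure state is $k$-UDP. Our main result, Theorem \ref{th:main}, says that for large $n$ and
\[
k\ge\alpha_qn+6\log_qn
\]
almost every pure state is $k$-UDP, and all pure states outside a set of measure $\exp(-n^{3/2}/2)$ are $k$-UDA. For qubits, marginals on $19\%$ of the parties are thus enough. In particular, for fixed $q$ and large $n$, the insufficiency statement of \cite{JL} cannot hold for typical states or for determination among pure states. It can only concern an exceptional set of vanishing measure.

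In Section 2, we reduce both kinds of uniqueness to a rank condition on the Jacobian and the existence of a parent Hamiltonian. We also recall the counting bound. The use of a dual certificate follows \cite{CSV,Gross}. The passage from one state to almost all states adapts Connelly's stress matrix argument from rigidity theory \cite{Connelly}.

Sections 3 and 4 construct the Hamiltonian. The criterion of \cite{GSWX} does not apply, because for $k<n$ the Jacobian degenerates at product states. We freeze one argument of a bilinear map at the state $\psi$ and solve the resulting linear equation. The difficulty is that the solution depends on $\psi$, and $\psi$ is the only source of randomness. There are no independent measurements on which to run the iteration of \cite{Gross}. Here it matters that the bilinear expansion, like \eqref{eq:polar}, is exact. It compares the solutions at two states however far apart they are, and shows that the solution is a Lipschitz function of $\psi$ on the set where it is not too irregular. Gaussian concentration then shows that on this set it is almost always very regular. A continuity argument closes the loop.

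In Section 5, we prove that the recovery is stable. We also show that for suitable $q$ the states that are not $k$-UDA contain an open set, even for $k$ well above the threshold.

\section{Uniqueness From Marginals}

In this section we give sufficient conditions for uniqueness and the lower bound on $k$. We write $\|\cdot\|$ for the Euclidean norm of vectors and the operator norm of matrices, and $\innerp{X,Y}=\tr(X^*Y)$. ``Almost every'' and ``measure'' refer to the uniform probability measure on the unit sphere of $\C^D$.

\subsection{Conditions for uniqueness}

Let $V_k$ be the real span of the Hermitian matrices that act on at most $k$ parties, and let $\Pi_k$ be the orthogonal projection onto $V_k$. Two states $\rho,\sigma$ have the same $k$-party marginals if and only if $\Pi_k\rho=\Pi_k\sigma$. The measurement map and its real Jacobian are
\[
\MM(\psi)=\Pi_k(\psi\psi^*),\qquad J(\psi)u=\Pi_k(u\psi^*+\psi u^*).
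\]
Since $I\in V_k$, the value $\MM(\psi)$ determines $\|\psi\|$. Since $J(\psi)(\ii\psi)=0$, we always have $\rank J(\psi)\le2D-1$. For $H\in V_k$ we have $\innerp{H,J(\psi)u}=2\Re(u^*H\psi)$, so the orthogonal complement of the range of $J(\psi)$ in $V_k$ is
\begin{equation}\label{eq:normal}
V_k(\psi):=\{H\in V_k:\ H\psi=0\}.
\end{equation}
A {\em $k$-local parent Hamiltonian} of $\psi$ is a positive semidefinite $H\in V_k$ with kernel $\C\psi$.

\begin{theorem}\label{th:criteria}
Let the unit vector $\psi_0$ have a $k$-local parent Hamiltonian $H_0$.
\begin{itemize}
\item[\rm (i)] The state $\psi_0$ is $k$-UDA.
\item[\rm (ii)] If also $\rank J(\psi_0)=2D-1$, then almost every pure state is $k$-UDP.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A state $\sigma$ with the same marginals satisfies $\tr(H_0\sigma)=\psi_0^*H_0\psi_0=0$. Its range thus lies in $\ker H_0$, and $\sigma=\psi_0\psi_0^*$.

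(ii) Choose $u_1,\ldots,u_{2D-1}$ whose images under $J(\psi_0)$ are linearly independent over $\R$. Let $\Delta(\psi)$ be the Gram determinant of their images under $J(\psi)$. Where $\Delta(\psi)\ne0$, these images form a basis of the range of $J(\psi)$. There the orthogonal projection $H(\psi)$ of $H_0$ onto $V_k(\psi)$ is a rational function of $(\Re\psi,\Im\psi)$, and $H(\psi_0)=H_0$. Some minor of order $D-1$ of $H(\psi)$ is nonzero at $\psi_0$. Hence, outside a proper real algebraic subset $Z$ of $\C^D$,
\[
\rank J(\psi)=2D-1\quad\text{and}\quad\ker H(\psi)=\C\psi .
\]

Consider the semialgebraic cone of all $\psi\neq0$ for which there is $\phi\notin\C\psi$ with $\MM(\phi)=\MM(\psi)$. Suppose that it has positive Lebesgue measure. Then it has interior points. A semialgebraic choice of $\phi=\phi(\psi)$ exists, and every semialgebraic map is $C^1$ off a set of lower dimension \cite{BCR}. So we may take $\phi$ to be $C^1$ on a nonempty open set disjoint from $Z$. Differentiating $\MM(\phi(\psi))=\MM(\psi)$ shows that the range of $J(\psi)$ is contained in that of $J(\phi)$. The first has dimension $2D-1$ and the second has dimension at most $2D-1$, so they coincide. By \eqref{eq:normal} we get $H(\psi)\phi=0$. Thus $\phi\in\C\psi$, a contradiction.
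\end{proof}

\subsection{Minimal size of the marginals}

The next theorem is the counting bound of \cite{LW}. We include the short proof.

\begin{theorem}\label{th:lower}
If $k\le\alpha_qn$, then almost every pure state fails to be $k$-UDP, and hence fails to be $k$-UDA.
\end{theorem}

\begin{proof}
The entropy bound for a Hamming ball over $q^2$ letters gives
\[
\dim V_k=\sum_{j\le k}\binom nj(q^2-1)^j\le e^{nh_q(\alpha_q)}=D .
\]
Outside a proper algebraic set, $J$ has constant rank, which is at most $D$. Near such a point $\psi$, the fiber of $\MM$ through $\psi$ is a manifold of real dimension at least $2D-D\ge2$. It cannot be contained in the circle $\{e^{\ii s}\psi:s\in\R\}$.
\end{proof}

\section{Concentration for Local Measurements}

We now select a subfamily of the local observables and estimate the bilinear maps attached to it. From here on, $\alpha=\alpha_q$ and $n$ is sufficiently large in terms of $q$. The letters $C,K$ and the constants in $O(\cdot)$ depend only on $q$. We set
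\[
\theta=1-\frac{2\alpha}3,\qquad \eps=n^{-1/3},\qquad p=n^{3/2}.
\]

\subsection{Choice of the measurements}

Let $\Gamma=(\Z_q^2)^n$. On $\C^q$ let $\mathsf Xe_j=e_{j+1}$ and $\mathsf Ze_j=e^{2\pi\ii j/q}e_j$. For $a=((x_i,z_i))_{i\le n}\in\Gamma$ define the Weyl operator $W_a=\bigotimes_i\mathsf X^{x_i}\mathsf Z^{z_i}$. The {\em weight} $\wt(a)$ is the number of $i$ with $(x_i,z_i)\ne0$. The $W_a$ are unitary and form an orthogonal basis of $\C^{D\times D}$ with $\innerp{W_a,W_a}=D$. Up to unimodular factors, $W_aW_b$ equals $W_{a+b}$ and $W_a^*$ equals $W_{-a}$. Moreover
\[
W_aW_bW_a^*=\chi(a,b)W_b,
\]
where $\chi$ is a nondegenerate bicharacter that factors over the parties and satisfies $\chi(b,a)=\overline{\chi(a,b)}$.

Put $\ell=\lceil6\log_qn\rceil$, $n'=n-\ell$ and $k'=\lceil\alpha n'\rceil$. Let $S$ be the set of all $a\in\Gamma$ that are arbitrary on the first $\ell$ parties and have weight exactly $k'$ on the remaining $n'$ parties. Then $S=-S$. Write
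\[
m=\#S,\qquad \lambda_b=\frac1m\sum_{a\in S}\chi(a,b)\in\R\quad(b\in\Gamma).
\]

\begin{lem}\label{le:S}
Every $a\in S$ has weight at most $\alpha n+6\log_qn$. Furthermore,
\[
m\ge n^4D,\qquad \lambda_0=1,\qquad \abs{\lambda_b}\le\theta^{\wt(b)},\qquad \sum_b\lambda_b^2=\frac{D^2}m .
\]
\end{lem}

\begin{proof}
The weight is at most $\ell+k'\le\alpha n+(1-\alpha)\ell+1\le\alpha n+6\log_qn$. Since $h_q$ increases on $[0,1/2]$,
\[
m=q^{2\ell}\binom{n'}{k'}(q^2-1)^{k'}\ge\frac{q^{2\ell}e^{n'h_q(k'/n')}}{n+1}\ge\frac{q^\ell D}{n+1}\ge n^4D .
\]
The formula for $\sum\lambda_b^2$ is Parseval's identity. If $b$ is nonzero on one of the first $\ell$ parties, then $\lambda_b=0$. Otherwise let $T$ be the support of a uniformly random $a\in S$ on the last $n'$ parties, and let $T'$ be the support of $b$. Given $T$, each party in $T\cap T'$ contributes the factor $-1/(q^2-1)$ to the mean of $\chi(a,b)$. Hence $\abs{\lambda_b}\le\E\,3^{-\#(T\cap T')}$. By symmetry we may fix $T$ and let $T'$ be a uniformly random set of size $\wt(b)$. Maclaurin's inequality for elementary symmetric means bounds the expectation by $(1-2k'/(3n'))^{\wt(b)}\le\theta^{\wt(b)}$.
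\end{proof}

Define linear maps on $\C^{D\times D}$ by
\begin{align}
R(X)&=\frac Dm\sum_{a\in S}\tr(W_a^*X)\,W_a=\sum_{b\in\Gamma}\lambda_b\,W_bXW_b^*,\label{eq:R}\\
\Lambda(X)&=\frac Dm\sum_{a\in S}W_aXW_a^*=\sum_{b\in\Gamma}\lambda_b\tr(W_b^*X)\,W_b.\label{eq:Lambda}
\end{align}
In each line the two expressions agree on every $W_c$. This is the duality underlying the quantum MacWilliams identities. The map $R$ is $D^2/m$ times the orthogonal projection onto the span of $\{W_a:a\in S\}$. It is therefore positive semidefinite for $\innerp{\cdot,\cdot}$, and $R(X^*)=R(X)^*$. The right-hand sides give
\begin{equation}\label{eq:RL}
R(xy^*)y=\Lambda(yy^*)x .
\end{equation}
Let $\kappa(y)=\|\Lambda(yy^*)\|^{1/2}$. This is the operator norm of the matrix with columns $\sqrt{D/m}\,W_ay$, $a\in S$, so $\kappa$ is a norm. By \eqref{eq:RL},
\[
\innerp{yx^*,R(yx^*)}=\innerp{xy^*,R(xy^*)}=x^*\Lambda(yy^*)x\le\kappa(y)^2\|x\|^2 .
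\]
Since $z^*R(X)w=\innerp{zw^*,R(X)}$, the Cauchy--Schwarz inequality for $R$ yields
\begin{equation}\label{eq:CS}
\max\bigl\{\|R(xy^*)w\|,\ \|R(yx^*)w\|\bigr\}\le\kappa(y)\kappa(w)\|x\| .
\end{equation}

The coefficients $\lambda_b$ of small weight need not be small, so we treat them separately. Let
\[
F=\{b\in\Gamma:\ \wt(b)\le\sqrt n\},\qquad f=\#F\le(q^2n)^{\sqrt n}\le D^{1/4},
\]
and let $U(x)$ be the $D\times f$ matrix with columns $W_bx$, $b\in F$. For the other coefficients define
\begin{align*}
B_1(x,y)&=\sum_{b\notin F}\lambda_b\,(W_bx)(W_by)^*,\\
B_2(x,y)&=\sum_{b\notin F}\lambda_b\,(y^*W_b^*x)\,W_b,\\
B_3(x,y)&=\sum_{b\notin F}\lambda_b\,(W_bx)(W_b^*y)^\top .
\end{align*}
We collect these matrices and the numbers $f\,y^*W_bx$, $b\ne0$, into one real-bilinear map $\BB(x,y)$, whose values we measure in the norm
\[
N(x,y)=\max\Bigl\{\|B_1(x,y)\|,\ \|B_2(x,y)\|,\ \|B_3(x,y)\|,\ f\max_{b\ne0}\abs{y^*W_bx}\Bigr\}.
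\]
Trivially $N(x,y)\le D^2\|x\|\|y\|$.

Let $\mathcal G$ be the finite group generated by the $W_a$ and $\ii I$. Replacing $(x,y)$ by $(Tx,Ty)$ with $T\in\mathcal G$ replaces $B_1,B_2,B_3$ by $TB_1T^*$, $TB_2T^*$, $TB_3T^\top$. Hence $N(Tx,Ty)=N(x,y)$.

\begin{lem}\label{le:N}
For all $x,y\in\C^D$,
\begin{gather*}
\bigl\|U(x)^*U(x)-\|x\|^2I\bigr\|\le N(x,x),\qquad
\bigl\|\Lambda(xx^*)-\|x\|^2I\bigr\|\le2N(x,x),\\
\|R(xy^*)\|\le\|U(x)\|\,\|U(y)\|+N(x,y).
\end{gather*}
\end{lem}

\begin{proof}
The off-diagonal entries of $U(x)^*U(x)$ have modulus at most $N(x,x)/f$, which gives the first bound. For the second, split the right-hand side of \eqref{eq:Lambda} into $b=0$, $b\in F\setminus\{0\}$ and $b\notin F$. The third follows from
\begin{equation}\label{eq:split}
R(xy^*)=U(x)\operatorname{diag}(\lambda_b)_{b\in F}\,U(y)^*+B_1(x,y).\qedhere
\end{equation}
\end{proof}

\subsection{Gaussian estimates}

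Let $g,g',g''$ be independent circular complex Gaussian vectors with covariance $I/D$. We write $\|\cdot\|_{L^p}$ for the $L^p$ norm of the norm of a random element. We use two known inequalities.

\begin{itemize}
\item[(A)] Let $A_s$ be fixed $d_1\times d_2$ matrices, let $\xi_s$ be independent standard complex Gaussians, and let $p\ge\ln(d_1+d_2)$. Then
\[
\Bigl\|\sum_s\xi_sA_s\Bigr\|_{L^p}\le C\sqrt p\,\max\Bigl\{\Bigl\|\sum_sA_sA_s^*\Bigr\|,\Bigl\|\sum_sA_s^*A_s\Bigr\|\Bigr\}^{1/2}.
\]
This follows by integrating the tail bound in \cite[Theorem 1.5]{Tropp}.
\item[(B)] Let $\Phi$ map $\C^D$ to a finite-dimensional normed space. Suppose that $\Phi$ is locally Lipschitz and that its real derivative $d\Phi$ has polynomial growth. Then Pisier's inequality \cite[Theorem 2.2]{Pisier} states that
\[
\|\Phi(g)-\E\Phi(g)\|_{L^p}\le\frac\pi2\,\|d\Phi(g)g'\|_{L^p}.
\]
\end{itemize}

\begin{lem}\label{le:decoupled}
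We have $\|N(g,g')\|_{L^p}\le Cn^{-1/2}$.
\end{lem}

\begin{proof}
Consider the tensor
\[
\Theta_{i_1i_2i_3i_4}=\sum_{b\notin F}\lambda_b\,(W_b)_{i_1i_2}\overline{(W_b)_{i_3i_4}} .
\]
A {\em flattening} of $\Theta$ is a matrix obtained by using some of the four indices for the rows and the others for the columns. We claim that all flattenings with at least one index on each side have norm at most $Dn^{-2}$. Up to transposition there are four cases.

\smallskip\noindent
{\em Case 1}: one index against three. By the orthogonality and unitarity of the $W_b$, the $D\times D$ Gram matrix is $D\sum_{b\notin F}\lambda_b^2\cdot I$. The norm is at most $D\sqrt{D/m}\le Dn^{-2}$.

\smallskip\noindent
{\em Case 2}: $(i_1,i_2)$ against $(i_3,i_4)$. The vectorized $W_b$ are orthogonal eigenvectors, and the norm is $D\max_{b\notin F}\abs{\lambda_b}\le D\theta^{\sqrt n}$.

\smallskip\noindent
{\em Case 3}: $(i_1,i_3)$ against $(i_2,i_4)$. The flattening is $\sum_{b\notin F}\lambda_bW_b\otimes\overline{W_b}$. The sum over all $b$ is the matrix of $R$, which has norm $D^2/m$. Removing the terms in $F$ gives the bound $Dn^{-4}+f$.

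\smallskip\noindent
{\em Case 4}: $(i_1,i_4)$ against $(i_2,i_3)$. The flattening is $\sum_{b\notin F}\lambda_bW_b\otimes W_b^*$. Applying \eqref{eq:R} to matrix units gives
\[
\sum_{b\in\Gamma}\lambda_b\,(W_b)_{i_1i_2}\overline{(W_b)_{i_3i_4}}=\frac Dm\sum_{a\in S}(W_a)_{i_1i_3}\overline{(W_a)_{i_2i_4}} .
\]
Up to a permutation of columns, the sum over all $b$ is thus $D$ times the average of $W_a\otimes W_a^*$ over $S$. This average is a tensor product. Each of the first $\ell$ parties contributes the average over all $q^2$ Weyl operators, which is $q^{-1}$ times the swap. The other parties together contribute an average of unitaries. So the flattening has norm at most $Dq^{-\ell}+f\le Dn^{-6}+f$.

\smallskip
This proves the claim. Each $B_j(g,g')$ is obtained by contracting two indices of $\Theta$ with $g$ and $g'$, or with their conjugates. It therefore has the form $D^{-1}\sum_{s,t}\xi_s\xi_t'A_{st}$, where the $\xi_s,\xi'_t$ are independent standard complex Gaussians. We iterate (A) as in \cite{HP}. First condition on $\xi'$ and apply (A) in $\xi$. The resulting bound involves the norms of the block row and the block column formed by the matrices $\sum_t\xi'_tA_{st}$. These are Gaussian series in $\xi'$ of size at most $D^2$. A second application of (A) bounds them by $C\sqrt p$ times the largest norm of a flattening. Hence
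\[
\|B_j(g,g')\|_{L^p}\le Cp\,D^{-1}\cdot Dn^{-2}=Cn^{-1/2}.
\]

Finally, given $g$, the number $(g')^*W_bg$ is a complex Gaussian of variance $\|g\|^2/D$. Its $L^p$ norm is thus at most $CpD^{-1/2}$. Taking the maximum over $b$ costs a factor $D^{2/p}\le C$, and $fpD^{-1/2}\le n^{-1/2}$.
\end{proof}

We call a map $x:\C^D\to\C^D$ {\em equivariant} if $x(T\psi)=Tx(\psi)$ for all $T\in\mathcal G$. The next lemma says that equivariant Lipschitz functions of $g$ behave like independent Gaussian vectors, as far as $N$ is concerned. For scalar quadratic forms, a related principle is in \cite{Adamczak}.

\begin{lem}\label{le:lipschitz}
Let $K\ge1$ depend only on $q$. If $x$ and $y$ are equivariant and $K$-Lipschitz, then
\[
\PP\bigl(N(x(g),y(g))>\eps\bigr)\le e^{-p}.
\]
\end{lem}

\begin{proof}
Write $x,y$ for $x(g),y(g)$. Equivariance under $-I$ gives $\E x=\E y=0$ and $\|x\|,\|y\|\le K\|g\|$. Equivariance under $\ii I$ gives $\E\,xy^\top=0$. The matrix $\E\,xy^*$ commutes with every $W_a$, so it equals $cI/D$ with $\abs c\le K^2$. Hence all components of $\E\,\BB(x,y)$ vanish except
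\[
\E B_1(x,y)=\frac cD\sum_{b\notin F}\lambda_b\cdot I .
\]
By \eqref{eq:R} with $X=I$ we have $\abs{\sum_{b\in\Gamma}\lambda_b}\le D^2/m$. So this mean has norm at most $K^2(D/m+f/D)\le n^{-1/2}$.

Next we record a comparison. If $A$ is real-linear on $\C^D$ with $\|A\|\le K$, and $L$ is a real-linear map into a normed space, then
\begin{equation}\label{eq:contract}
\|L(Ag')\|_{L^p}\le K\|L(g')\|_{L^p}.
\end{equation}
Indeed, in real coordinates $Ag'+(K^2I-AA^\top)^{1/2}g''$ has the law of $Kg'$, and Jensen's inequality applies.

Apply (B) to $\BB(x,y)$, and then \eqref{eq:contract} conditionally on $g$. This gives
\begin{align*}
\|\BB(x,y)-\E\,\BB(x,y)\|_{L^p}
&\le\frac\pi2\bigl(\|\BB(dx(g)g',y)\|_{L^p}+\|\BB(x,dy(g)g')\|_{L^p}\bigr)\\
&\le\frac{\pi K}2\bigl(\|\BB(g',y)\|_{L^p}+\|\BB(x,g')\|_{L^p}\bigr).
\end{align*}
For fixed $g'$, the function $\BB(g',y(g))$ has mean zero. Applying (B) and \eqref{eq:contract} again, we obtain
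\[
\|\BB(g',y)\|_{L^p}\le\frac{\pi K}2\|\BB(g',g'')\|_{L^p}.
\]
The same bound holds for $\BB(x,g')$. By Lemma \ref{le:decoupled}, $\|N(x,y)\|_{L^p}\le CK^2n^{-1/2}\le\eps/e$. Markov's inequality completes the proof.
\end{proof}

\section{Marginal Phase Retrieval for Typical States}

This section is devoted to the main theorem.

\begin{theorem}\label{th:main}
For every $q\ge2$ there is $n_0$ such that the following holds for $n\ge n_0$ and $\alpha_qn+6\log_qn\le k\le n$.
\begin{itemize}
\item[\rm (i)] For all unit vectors $\psi$ outside a set of measure at most $\exp(-n^{3/2}/2)$, there is $H\in V_k$ with
\[
H\psi=0,\qquad \frac{\alpha_q}3\,(I-\psi\psi^*)\preceq H\preceq3I .
\]
In particular, these states are $k$-UDA.
\item[\rm (ii)] Almost every pure state is $k$-UDP.
\end{itemize}
\end{theorem}

We work with the unnormalized vector $\psi=g$, whose direction is uniformly distributed. Let
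\[
\Omega=\bigl\{\psi\in\C^D:\ \abs{\|\psi\|^2-1}\le\eps,\ \ N(\psi,\psi)\le\eps\bigr\}.
\]
This set is compact and $\mathcal G$-invariant. Lemma \ref{le:lipschitz} for the identity map and the concentration of $\|g\|^2$ give
\begin{equation}\label{eq:Omega}
\PP(g\notin\Omega)\le2e^{-p}.
\end{equation}
By Lemma \ref{le:N}, for $\psi\in\Omega$ we have
\begin{equation}\label{eq:psi}
\|U(\psi)\|^2\le1+2\eps,\qquad\bigl\|\Lambda(\psi\psi^*)-\|\psi\|^2I\bigr\|\le2\eps .
\end{equation}

\subsection{The Jacobian}

We join $R$ to the identity map by setting $R_\tau(X)=(1-\tau)X+\tau R(X)$ for $0\le\tau\le1$. Define a real-linear operator on $\C^D$ by
\[
G_{\tau,\psi}\,z=R_\tau(z\psi^*+\psi z^*)\psi+2\ii\,\Im(\psi^*z)\,\psi .
\]
For $\tau=1$, the first term is a multiple of $J^\top J$ for the measurements indexed by $S$. The second term uses $\psi$ as a reference to remove the phase direction $\ii\psi$.

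\begin{lem}\label{le:jacobian}
For $\psi\in\Omega$, $0\le\tau\le1$ and $z\in\C^D$, we have
\[
\Re(z^*G_{\tau,\psi}z)\ge\frac\alpha3\|z\|^2 .
\]
In particular $\|G_{\tau,\psi}^{-1}\|\le3/\alpha$.
\end{lem}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:RL},
\begin{align*}
G_{\tau,\psi}z={}&\|\psi\|^2z+(\psi^*z)\psi+\tau\bigl(\Lambda(\psi\psi^*)-\|\psi\|^2I\bigr)z\\
&+\tau\sum_{b\in F\setminus\{0\}}\lambda_b\,(z^*W_b^*\psi)\,W_b\psi+\tau B_3(\psi,\psi)\,\overline z .
\end{align*}
Since $F=-F$ and $\abs{\lambda_b}\le\theta$ for $b\neq0$, the Cauchy--Schwarz inequality gives
\[
\sum_{b\in F\setminus\{0\}}\abs{\lambda_b}\,\abs{z^*W_b^*\psi}\,\abs{z^*W_b\psi}\le\theta\|U(\psi)^*z\|^2\le\theta(1+2\eps)\|z\|^2 .
\]
The term $(\psi^*z)\psi$ contributes $\abs{\psi^*z}^2\ge0$. Using \eqref{eq:psi} and $\|B_3(\psi,\psi)\|\le\eps$, we get $\Re(z^*G_{\tau,\psi}z)\ge(1-\theta-6\eps)\|z\|^2$. It remains to recall that $1-\theta=2\alpha/3$.
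\end{proof}

For $\psi\in\Omega$ we can now define
\[
v_\tau(\psi)=G_{\tau,\psi}^{-1}\bigl(\|\psi\|^2\psi\bigr),\qquad u_\tau(\psi)=v_\tau(\psi)-\tfrac12\psi,
\]
and, with $v=v_\tau(\psi)$,
\[
Y_\tau(\psi)=R_\tau(v\psi^*+\psi v^*).
\]
These depend continuously on $(\tau,\psi)$. The map $u_\tau$ is equivariant on $\Omega$, because $R_\tau$ commutes with conjugation by elements of $\mathcal G$.

The matrix $Y_\tau(\psi)$ is Hermitian. So multiplying $G_{\tau,\psi}v=\|\psi\|^2\psi$ by $\psi^*$ and taking imaginary parts shows that
\begin{equation}\label{eq:eigen}
\Im(\psi^*v)=0,\qquad Y_\tau(\psi)\psi=\|\psi\|^2\psi .
\end{equation}
Also $G_{\tau,\psi}(\psi/2)=R_\tau(\psi\psi^*)\psi$, so by \eqref{eq:RL}
\[
G_{\tau,\psi}\,u_\tau(\psi)=-\tau\bigl(\Lambda(\psi\psi^*)-\|\psi\|^2I\bigr)\psi .
\]
Together with \eqref{eq:psi} and Lemma \ref{le:jacobian}, this gives
\begin{equation}\label{eq:usmall}
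u_0(\psi)=0,\qquad\|u_\tau(\psi)\|=O(\eps).
\end{equation}

\subsection{Regularity of the solution}

The bound \eqref{eq:usmall} does not control $R(u\psi^*)$ in operator norm. For that we need to bound $N$. For $r>0$ put
\[
\Omega_\tau(r)=\bigl\{\psi\in\Omega:\ N(u_\tau(\psi),\psi)\le r,\ \ N(u_\tau(\psi),u_\tau(\psi))\le r\bigr\}.
\]
These sets are compact and $\mathcal G$-invariant.

\begin{lem}\label{le:pair}
There is $K\ge1$, depending only on $q$, such that $u_\tau$ is $K$-Lipschitz on $\Omega_\tau(1)$ for every $\tau\in[0,1]$.
\end{lem}

\begin{proof}
Let $\psi,\psi'\in\Omega_\tau(1)$ and $\delta=\psi-\psi'$. Write $v=v_\tau(\psi)$, and write $v',u',Y'$ for the objects attached to $\psi'$. By \eqref{eq:psi}, \eqref{eq:usmall} and Lemma \ref{le:N}, each of
\[
\kappa(\psi),\quad\kappa(\psi'),\quad\kappa(u'),\quad\|U(\psi')\|,\quad\|U(u')\|
\]
is at most $2$. Hence $\kappa(v')\le3$. Since $Y'=R_\tau\bigl(\psi'(\psi')^*+u'(\psi')^*+\psi'(u')^*\bigr)$, Lemma \ref{le:N} also gives $\|Y'\|\le C$.

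We expand $G_{\tau,\psi}v'$ using bilinearity. By \eqref{eq:eigen} for $\psi'$,
\begin{align*}
G_{\tau,\psi}v'&=Y'\psi+R_\tau\bigl(v'\delta^*+\delta(v')^*\bigr)\psi+2\ii\,\Im(\delta^*v')\,\psi,\\
Y'\psi&=\|\psi'\|^2\psi'+Y'\delta .
\end{align*}
Therefore
\begin{align*}
G_{\tau,\psi}(v-v')={}&\bigl(\|\psi\|^2\psi-\|\psi'\|^2\psi'\bigr)-Y'\delta\\
&-R_\tau\bigl(v'\delta^*+\delta(v')^*\bigr)\psi-2\ii\,\Im(\delta^*v')\,\psi .
\end{align*}
This identity is exact and does not require $\delta$ to be small. Each of the four terms has norm at most $C\|\delta\|$. For the third term we use \eqref{eq:CS} and the bounds on $\kappa(v')$ and $\kappa(\psi)$. Lemma \ref{le:jacobian} now yields $\|v-v'\|\le C\|\delta\|$, and the same follows for $u_\tau$.
\end{proof}

\begin{lem}\label{le:bootstrap}
We have $\PP\bigl(g\notin\Omega_1(\eps)\bigr)\le e^{-p/2}$.
\end{lem}

\begin{proof}
We first show that for every $\tau$,
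\begin{equation}\label{eq:improve}
\PP\bigl(g\in\Omega_\tau(1)\setminus\Omega_\tau(\eps)\bigr)\le2e^{-p}.
\end{equation}
We may assume that $\Omega_\tau(1)$ is nonempty. By Lemma \ref{le:pair} and Kirszbraun's extension theorem for maps between Euclidean spaces, the restriction of $u_\tau$ to $\Omega_\tau(1)$ has a $K$-Lipschitz extension $w:\C^D\to\C^D$. The average
\[
\tilde u(\psi)=\frac1{\#\mathcal G}\sum_{T\in\mathcal G}T^{-1}w(T\psi)
\]
is equivariant and $K$-Lipschitz, and it still equals $u_\tau$ on the invariant set $\Omega_\tau(1)$. Applying Lemma \ref{le:lipschitz} to the pairs $(\tilde u,{\rm id})$ and $(\tilde u,\tilde u)$ proves \eqref{eq:improve}.

Next we claim that
\begin{equation}\label{eq:step}
\Omega_\tau(\eps)\subset\Omega_{\tau'}(1)\qquad\text{if }\abs{\tau-\tau'}\le D^{-4}.
\end{equation}
The map $R$ has norm $D^2/m\le D$ for the Frobenius norm, so $\|G_{\tau,\psi}-G_{\tau',\psi}\|\le CD\abs{\tau-\tau'}$ on $\Omega$. By Lemma \ref{le:jacobian}, $\|u_\tau(\psi)-u_{\tau'}(\psi)\|\le CD^{-3}$. Since $N(x,y)\le D^2\|x\|\|y\|$, the two quantities in the definition of $\Omega_\tau(r)$ change by at most $C/D$. This proves \eqref{eq:step}.

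Let $\tau_j=jD^{-4}$ for $0\le j\le D^4$. By \eqref{eq:usmall}, $\Omega_0(\eps)=\Omega$. By \eqref{eq:step} and \eqref{eq:improve},
\[
\PP\bigl(g\notin\Omega_{\tau_{j+1}}(\eps)\bigr)\le\PP\bigl(g\notin\Omega_{\tau_j}(\eps)\bigr)+2e^{-p}.
\]
With \eqref{eq:Omega} we obtain the bound $2(D^4+1)e^{-p}$. This is at most $e^{-p/2}$ because $\ln D=O(n)$.
\end{proof}

\subsection{The parent Hamiltonian}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $\psi\in\Omega_1(\eps)$, and write $u=u_1(\psi)$ and $Y=Y_1(\psi)$. Then
\[
Y=R(\psi\psi^*)+R(u\psi^*)+R(u\psi^*)^* .
\]
By Lemma \ref{le:N} and \eqref{eq:usmall}, $\|U(u)\|^2\le\|u\|^2+\eps=O(\eps)$, and so $\|R(u\psi^*)\|=O(\sqrt\eps)$. By \eqref{eq:split} and \eqref{eq:psi},
\[
\|R(\psi\psi^*)\|\le1+3\eps,\qquad R(\psi\psi^*)\preceq\psi\psi^*+\bigl(\theta(1+2\eps)+\eps\bigr)I .
\]
Thus $\|Y\|\le1+O(\sqrt\eps)$, and $z^*Yz\le\theta+O(\sqrt\eps)$ for every unit vector $z\perp\psi$. Put
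\begin{equation}\label{eq:H}
H=I-Y/\|\psi\|^2 .
\end{equation}
The matrix $Y$ is a Hermitian combination of the $W_a$ with $a\in S$, so $H\in V_k$ by Lemma \ref{le:S}. By \eqref{eq:eigen}, $H\psi=0$. We also have $\|H\|\le3$, and for unit $z\perp\psi$,
\[
z^*Hz\ge1-\theta-O(\sqrt\eps)\ge\alpha/3 .
\]
So $H$ has the required properties for $\psi/\|\psi\|$. The measure of the exceptional set is bounded by Lemma \ref{le:bootstrap}, and uniqueness follows from Theorem \ref{th:criteria} (i).

(ii) Fix $\psi\in\Omega_1(\eps)$ and suppose that $J(\psi)z=0$. Subtracting a real multiple of $\ii\psi$ from $z$, we may assume that $\Im(\psi^*z)=0$. All $a\in S$ have weight at most $k$, so $R(z\psi^*+\psi z^*)=0$. Hence $G_{1,\psi}z=0$, and $z=0$ by Lemma \ref{le:jacobian}. The kernel of $J(\psi)$ is therefore $\R\,\ii\psi$, and $\rank J(\psi)=2D-1$. Theorem \ref{th:criteria} (ii), applied to $\psi/\|\psi\|$, finishes the proof.
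\end{proof}

\section{Stability and Exceptional States}

The expectation values $\psi^*W_a\psi$ of a random state are of order $D^{-1/2}$. The next theorem shows that the state is recovered well as soon as the root mean square error is a small fraction of this size.

\begin{theorem}\label{th:stable}
Let $n$ be sufficiently large. For all unit vectors $\psi$ outside a set of measure at most $\exp(-n^{3/2}/2)$, every state $\sigma$ satisfies
\[
1-\psi^*\sigma\psi\le\frac4{\alpha_q}\Bigl(\frac Dm\sum_{a\in S}\bigl|\tr(W_a\sigma)-\psi^*W_a\psi\bigr|^2\Bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le:bootstrap}, we may assume that $\psi=\phi/\|\phi\|$ with $\phi\in\Omega_1(\eps)$. Let $v=v_1(\phi)$, $X=v\phi^*+\phi v^*$ and $Y=R(X)$, and let $H=I-Y/\|\phi\|^2$ as in \eqref{eq:H}. Put $E=\sigma-\psi\psi^*$. Since $\tr E=0$ and $H\psi=0$,
\[
\frac\alpha3(1-\psi^*\sigma\psi)\le\tr(HE)=-\frac{\innerp{R(X),E}}{\|\phi\|^2}\le\frac{\innerp{X,R(X)}^{1/2}\innerp{E,R(E)}^{1/2}}{\|\phi\|^2}.
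\]
By \eqref{eq:eigen} and \eqref{eq:usmall}, $\innerp{X,R(X)}=2\|\phi\|^2\Re(v^*\phi)=1+O(\eps)$. Finally, $\innerp{E,R(E)}=\frac Dm\sum_{a\in S}\abs{\tr(W_aE)}^2$.
\end{proof}

We finish by showing that the two parts of Theorem \ref{th:main} have to be stated differently. In general, the exceptional set in part (i) is not a null set.

\begin{prop}\label{prop:exception}
Let $q$ be a sufficiently large square of a prime power. There is $\beta>\alpha_q$ such that, for infinitely many $n$ and $k=\lfloor\beta n\rfloor$, the pure states that are not $k$-UDA contain a nonempty open set.
\end{prop}

\begin{proof}
Suppose that all $k$-party marginals of some unit vector $\psi_0$ are multiples of the identity, that is, $\Pi_k(\psi_0\psi_0^*)=I/D$. For unit $\psi$ near $\psi_0$, the matrix $\sigma=\Pi_k(\psi\psi^*)$ is positive definite and has trace one. It is then a mixed state with the same marginals as $\psi$. So it suffices to find $\psi_0$.

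Let $\mathcal C\subset{\mathbb F}_q^n$ be a linear code whose distance and dual distance both exceed $k$, and let $\psi_0$ be the normalized sum of the basis vectors indexed by $\mathcal C$. Each $k$-party marginal of $\psi_0$ is diagonal, because distinct codewords differ outside any $k$ coordinates. Its diagonal is constant, because the dual distance exceeds $k$.

For square $q$, algebraic geometry codes give such $\mathcal C$, for infinitely many $n$, with distance and dual distance at least
\[
\Bigl(\frac12-\frac1{\sqrt q-1}-o(1)\Bigr)n ;
\]
see \cite[Chapters 2 and 7]{Stichtenoth}. On the other hand, \eqref{eq:alpha} gives $\alpha_q=\frac12-\frac{\ln2+o(1)}{2\ln q}$ as $q\to\infty$. For large $q$ we may therefore choose $\beta$ strictly between $\alpha_q$ and $\frac12-\frac1{\sqrt q-1}$.
\end{proof}

For qubits, we do not know the smallest $k$ for which the $k$-UDA states have measure exactly one. The first step of the last proof shows that it exceeds every $k$ for which some pure state has all its $k$-party marginals maximally mixed.

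\end{document}
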